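# Singularity-free nonexotic compact stars in $f(R,T)$ gravity: the exact range of compactness and a critical coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all masses $M>0$ and radii $r_b$ of singularity-free, static, spherical stars in $f(R,T)=R+2\zeta T$ gravity, with $L_m=-\rho$, whose matter obeys the null, weak, dominant and strong energy conditions. No metric ansatz or equation of state is assumed, and $\zeta$ is any real number. Such stars exist if and only if $\zeta>-4\pi/3$. Below the critical coupling $\zeta_c=4\pi(1+\sqrt2)$, the compactness $2M/r_b$ fills an interval whose upper end is less than one, and we find that end exactly. For $\zeta\ge\zeta_c$ every compactness in $(0,1)$ occurs. For $\zeta>\zeta_c$ a single isotropic linear equation of state with $0<dp/d\rho<1$ already gives stars of every mass and of every compactness, all with decreasing density.

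## I. Introduction

In the $f(R,T)$ theory of Harko et al. [1], the gravitational action depends on the trace $T$ of the energy-momentum tensor. Yadav, Mondal and Rahaman [2] proposed a singularity-free nonexotic star in the model $f=R+2\zeta T$ with $L_m=-\rho$. They combined the Krori–Barua metric [3] with $p_r=\alpha\rho$ and $p_t=\beta\rho$, and examined five stellar candidates. This leaves the general existence question: for which $\zeta$, $M$ and $r_b$ is there a regular nonexotic star with a vacuum exterior?

In general relativity, Buchdahl [4] proved $2M/r_b<8/9$ for isotropic stars of non-increasing density. Bondi [5] and Andréasson [6] obtained bounds without monotonicity. Karageorgis and Stalker [7] found the sharp bound, about $0.963$, for the dominant energy condition with non-negative pressures. Isotropic stars can approach the black hole value if their cores have negative energy density [5, 8], but such matter is exotic.

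Less is known in $f(R,T)$ gravity. Buchdahl-type inequalities have been derived in terms of the effective source of modified theories [9]. Pappas, Posada and Stuchlík [10] studied extended Tolman III and VII solutions with $L_m=p$. The limit for their Tolman III family reaches the black hole value only at infinite coupling, and that family has superluminal sound speed. Pandya et al. [11] derived local compatibility conditions at the surface, and stress that these are not general compactness bounds.

In this paper we answer the existence question completely for the theory of [2] (Theorem 1). We also show that above the critical coupling, ordinary-looking isotropic stars have neither a Buchdahl limit nor a maximum mass (Theorem 2). To our knowledge, neither the sharp bound for $\zeta\ne0$ nor the critical coupling has appeared before.

Our method builds on earlier work. The reduction to a plane curve is Bondi's [5]. The function $V$ below, the extremal shape (a stiff core with a thin envelope), and the construction of stars from prescribed curves extend [7]. Heinzle [12] used a related barrier argument for perfect fluids. Here the effective density and pressure can both be negative, and the core changes its character at a finite coupling.

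Section II recalls the formalism. Section III treats the field equations and the cores, and Section IV the boundary conditions. Section V proves the two theorems, Section VI evaluates the bounds, and Section VII concludes.

## II. The $f(R,T)=R+2\zeta T$ Formalism

We use geometrized units and signature $(-,+,+,+)$. With the prescription $\Theta_{ij}=-2T_{ij}-\rho g_{ij}$ adopted in [2], the field equations of [1] become

$$G_{ij}=(8\pi+2\zeta)T_{ij}+\zeta(2\rho+T)g_{ij}.\tag{1}$$

Let $T^i{}_j=\mathrm{diag}(-\rho,p_r,p_t,p_t)$ and $G^i{}_j=\mathrm{diag}(-D,P,Q,Q)$, and put

$$\gamma=1+\frac{\zeta}{2\pi},\qquad s=\rho+p_r+2p_t .$$

Then (1) reads

$$\begin{aligned}D&=4\pi(\gamma+1)\rho-2\pi(\gamma-1)s,\\ P&=4\pi(\gamma+1)p_r+2\pi(\gamma-1)s,\\ Q&=4\pi(\gamma+1)p_t+2\pi(\gamma-1)s.\end{aligned}\tag{2}$$

It follows that

$$\begin{aligned}8\pi\gamma s&=D+P+2Q, & 4\pi(\gamma+1)(\rho-p_r)&=D-P+4\pi(\gamma-1)s,\\ 4\pi(\gamma+1)(\rho+p_r)&=D+P, & 4\pi(\gamma+1)(\rho-p_t)&=\tfrac12(3D+P)-4\pi s.\end{aligned}\tag{3}$$

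For $\gamma>0$ the geometry therefore determines the matter.

Matter is **nonexotic** if it obeys all four energy conditions, that is, $\rho\ge|p_r|$, $\rho\ge|p_t|$ and $s\ge0$. Since $2(\rho+p_t)=s+\rho-p_r$, this is equivalent to

$$s\ge0,\qquad \rho+p_r\ge0,\qquad \rho-p_r\ge0,\qquad \rho-p_t\ge0.\tag{4}$$

As in [2], these conditions concern the matter and not the effective source $(D,P,Q)$.

The couplings $\zeta=-4\pi/3$, $4\pi$ and $\zeta_c$ correspond to $\gamma=1/3$, $3$ and $\gamma_c=3+2\sqrt2$.

## III. The Metric and Field Equations

We write the metric in terms of the proper radial distance $\ell$:

$$ds^2=-N(\ell)^2dt^2+d\ell^2+r(\ell)^2(d\theta^2+\sin^2\theta\,d\phi^2).$$

With a prime for $d/d\ell$, the field equations are

$$r^2D=1-r'^2-2rr'',\qquad r^2P=r'^2+\frac{2rr'N'}{N}-1,\qquad (r^2N')'=\tfrac12r^2N(D+P+2Q).\tag{5}$$

They imply

$$P'=-(D+P)\frac{N'}{N}+2(Q-P)\frac{r'}{r}.\tag{6}$$

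A **star** is a solution on $0\le\ell<\infty$ with the following properties:

1. The functions $r$ and $N$ are $C^1$ and piecewise $C^2$, with $N>0$ and $r'>0$.
2. The centre is regular: $r(0)=0$, $r'(0)=1$ and $N'(0)=0$.
3. The matter variables are bounded and vanish beyond a finite radius $r_b$.

The exterior is then Schwarzschild, with some mass $M$. Density jumps are allowed, but distributional shells are not.

Let a dot denote $d/d\tau$, where $d\tau=d\ell/r$, and define

$$\mu=r',\qquad \eta=\frac{rN'}{N},\qquad y=r^2P=\mu^2+2\mu\eta-1,$$

$$\sigma=4\pi r^2s,\qquad u=4\pi r^2(\rho-p_r),\qquad v=4\pi r^2(\rho-p_t).$$

The centre lies at $\tau=-\infty$, where $(\mu,\eta)\to(1,0)$. Equations (5) and (6) give

$$\dot\mu=\tfrac12(1-\mu^2-r^2D),\qquad \dot\eta=\gamma\sigma-\eta(\eta+\mu),\qquad \dot y=r^2\,[\,2\mu Q-\eta(D+P)\,].\tag{7}$$

From (3),

$$r^2D=\tfrac23[\sigma+(\gamma+1)v]-\tfrac13y,\qquad (3\gamma-1)\sigma=4y+(\gamma+1)(3u-2v).$$

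For $\gamma>1/3$, set $V=\eta+3\gamma\mu$. Substitution into (7) yields

$$\dot V=\Phi-\gamma(\gamma+1)\,v,\qquad \dot\eta=\Psi+\frac{\gamma(\gamma+1)}{3\gamma-1}(3u-2v),\tag{8}$$

where

$$\begin{aligned}\Phi&=\gamma(1-\mu^2)+(\gamma-1)\mu\eta-\eta^2=(3\gamma-1)\mu\eta-\eta^2-\gamma y,\\ \Psi&=\frac{4\gamma y}{3\gamma-1}-\eta(\eta+\mu).\end{aligned}\tag{9}$$

As a function of $(\mu,\eta)$, $\Phi$ is strictly concave exactly when

$$\Delta:=6\gamma-1-\gamma^2>0.$$

For $\gamma>1/3$ this means $\gamma<\gamma_c$.

### A. Solution of the field equations in the core

Consider isotropic solutions with $D=\epsilon P+B$, where $\epsilon>-1/3$ and $B\ge0$ are constants. They satisfy

$$\dot\mu=F_1-\tfrac12Br^2,\qquad \dot\eta=F_2+\tfrac12Br^2,\tag{10}$$

$$F_1=\tfrac12(1-\mu^2-\epsilon y),\qquad F_2=\tfrac12(3+\epsilon)y-\eta(\eta+\mu).$$

Each central value $P_c>0$ gives a unique solution with a regular centre. It is analytic in $r^2$ and depends continuously on $(P_c,\epsilon,B)$. This is the standard local result (cf. [13]). The integral form of the Tolman–Oppenheimer–Volkoff equation is a contraction on even holomorphic functions in a small disc, whatever the sign of $\epsilon$.

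Equation (6) shows that $[(1+\epsilon)P+B]N^{1+\epsilon}$ is constant. For $B=0$, therefore, $y$ stays positive, and so do $\eta$ and $\mu$. By scaling, the orbit in the $(\mu,\eta)$ plane does not depend on $P_c$. Near the centre,

$$\eta=\tfrac16(3+\epsilon)y+O(r^4),\qquad \mu=1-\tfrac16\epsilon y+O(r^4).\tag{11}$$

For $\gamma>1/3$, the **stiff core** is the solution with $p_r=p_t=\rho>0$. It has

$$B=0,\qquad \epsilon=\frac{3-\gamma}{3\gamma-1},\qquad \dot V=\Phi,\qquad \dot\eta=\Psi.$$

As $\gamma$ increases, $\epsilon$ decreases. It vanishes at $\gamma=3$ and equals $\epsilon_c=2\sqrt2-3$ at $\gamma=\gamma_c$. The number $\epsilon_c$ is the larger root of $1+6\epsilon+\epsilon^2$.

**Lemma 1.** *Let $B=0$ and $-1/3<\epsilon\le0$. Then $\dot\mu\ge0$ and $\dot\eta>0$. Either $\mu$ and $\eta$ both tend to infinity along the maximal solution, or the orbit converges to the point*

$$\mu^2=\frac{(1+\epsilon)^2}{1+6\epsilon+\epsilon^2},\qquad \eta=\frac{2\mu}{1+\epsilon}.\tag{12}$$

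*The second alternative is impossible if $\epsilon\le\epsilon_c$.*

*Proof.* If $\epsilon=0$, then $\mu\equiv1$ and $\dot\eta=\eta(2-\eta)$, and the claim is clear. Let $\epsilon<0$. For $\mu,\eta>0$,

$$\partial_\eta F_1=-\epsilon\mu>0,\qquad \partial_\mu F_2=(3+\epsilon)(\mu+\eta)-\eta>0.\tag{13}$$

By (11), $\dot\mu$ and $\dot\eta$ start out positive. They cannot vanish together at finite $\tau$, since the orbit would then be an equilibrium. If one vanished first, (13) would make its derivative positive at that time, which is impossible. So both remain positive.

A bounded orbit converges to an equilibrium with $\eta>0$, and there $F_2=0$ forces $y>0$. The equations $\dot y=y[2\mu-(1+\epsilon)\eta]=0$ and $F_1=0$ then give (12). This requires $1+6\epsilon+\epsilon^2>0$.

If only $\mu$ were unbounded, $F_1$ would become negative. If only $\eta$ were unbounded, $F_2$ would become negative. Both contradict monotonicity. ∎

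The point (12) is the familiar singular isothermal sphere [14].

Now let $1/3<\gamma<\gamma_c$, and define

$$k_1=\frac{\gamma(3\gamma-1)}{7\gamma-1},\qquad k_2=\frac{3\gamma-1}{\gamma+1}.$$

Because $\Delta>0$, we have $k_1<k_2$. Also $2\gamma-(\gamma-1)k_2=\Delta/(\gamma+1)>0$, so

$$\Phi_\mu=-2\gamma\mu+(\gamma-1)\eta<0\qquad\text{whenever }0<\eta\le k_2\mu.\tag{14}$$

We shall also use the identity

$$3\gamma\Phi_\eta-\Phi_\mu=(7\gamma-1)(k_1\mu-\eta).\tag{15}$$

**Lemma 2.** *Let $1/3<\gamma<\gamma_c$. Follow the stiff core from the centre for as long as $\Phi>0$. This arc is a graph $V=G(\eta)$, $0<\eta<\eta_*$, on which*

$$0<G'<\tfrac12(3\gamma-1),\qquad \eta<k_2\mu.$$

*It ends, at finite or infinite $\tau$, at a point $(\mu_*,\eta_*)$ where $\Phi=0$, $y>0$ and $k_1\le\eta_*/\mu_*\le k_2$. The value $V_*$ of $V$ at this point satisfies*

$$\frac{3\gamma^2+6\gamma-1}{\sqrt{2\Delta}}\ \le\ V_*\ \le\ \gamma\sqrt{\frac{8(6\gamma-1)}{\Delta}}.\tag{16}$$

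*For $3\le\gamma<\gamma_c$ the left inequality is an equality.*

*Proof.* Put $H=2\gamma y-(3\gamma-1)\mu\eta-(\gamma-1)\eta^2$. From (9),

$$2\Phi+3H=(3\gamma-1)\Psi,\qquad 2\Phi+H=(\gamma+1)\eta(k_2\mu-\eta),\qquad \Phi+H=\gamma(y-\eta^2).\tag{17}$$

Near the centre, (11) gives $\Phi\sim(3\gamma-1)\eta/4$ and $H\sim(3\gamma-1)\eta/2$. Both are therefore positive at first.

Suppose that $H$ first vanishes at a point where $\Phi>0$. There (17) gives $\Psi>0$ and $\eta<k_2\mu$, and

$$\dot\mu=\frac{\Phi-\Psi}{3\gamma}=\frac{\gamma-1}{2\gamma}\Psi.$$

Since $H=2\gamma\mu^2+(\gamma+1)\mu\eta-(\gamma-1)\eta^2-2\gamma$, we find

$$\dot H=\frac{3\gamma-1}{2\gamma}\,[\,2\gamma\mu-(\gamma-1)\eta\,]\,\Psi,$$

which is positive by (14). This is a contradiction, so $H>0$ along the whole arc. By (17), $\Psi>0$ and $\eta<k_2\mu$ on the arc, and

$$G'=\frac{\Phi}{\Psi}=\frac{(3\gamma-1)\Phi}{2\Phi+3H}$$

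lies in the stated interval.

The arc stays in the bounded ellipse $\Phi\ge0$, and $\eta$ and $V$ increase along it. So it has an endpoint. Either $\Phi$ reaches zero at finite $\tau$, or the endpoint is an equilibrium, where again $\Phi=0$. By (17), $y\ge\eta_*^2>0$ and $\eta_*\le k_2\mu_*$ there.

If $\Psi=0$ at the endpoint, then $H=0$ and $\eta_*/\mu_*=k_2$. Otherwise the endpoint is reached at finite $\tau$ with $\dot\mu=-\Psi/(3\gamma)$, and

$$0\ge\dot\Phi=\frac{\Psi}{3\gamma}\,(3\gamma\Phi_\eta-\Phi_\mu).$$

Then (15) gives $\eta_*/\mu_*\ge k_1$.

On the ellipse $\Phi=0$, with $k=\eta/\mu$ and $\mu>0$,

$$V=\frac{(3\gamma+k)\sqrt\gamma}{\sqrt{\gamma-(\gamma-1)k+k^2}}.$$

Its derivative with respect to $k$ has the sign of $k_1-k$. Its values at $k_2$ and $k_1$ are the two sides of (16).

Finally, let $\gamma\ge3$. Lemma 1 gives $\Phi=\dot\eta+3\gamma\dot\mu>0$ at all times. The orbit is then bounded and converges to (12), where $k=2/(1+\epsilon)=k_2$. ∎

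## IV. Boundary Conditions

Continuity of $r'$ and $N'$ makes $P$ continuous. Matching to the Schwarzschild exterior therefore requires $P(r_b)=0$. For $\zeta\ne0$ this differs from $p_r(r_b)=0$, as emphasized in [11].

Let $Z=(1-2M/r_b)^{-1/2}$, so that $Z-1$ is the surface red-shift. The boundary values are

$$\mu_b=\frac1Z,\qquad \eta_b=\frac12\Big(Z-\frac1Z\Big),\qquad V_b=\frac12\Big(Z+\frac{6\gamma-1}{Z}\Big).\tag{18}$$

Conversely, an interior that ends at such a point matches a Schwarzschild exterior without a surface layer.

**Proposition.** *If $\zeta>0$, a star with $\rho,p_r,p_t\ge0$ everywhere contains no matter.*

*Proof.* By (2), $P\ge\zeta(\rho+p_r+2p_t)$. Hence $|D+P|$ and $|Q-P|$ are bounded by constant multiples of $P$. By (6), $|P'|\le CP$ on every compact interval away from the centre. Since $P(r_b)=0$, Gronwall's inequality gives $P\equiv0$. Thus $\rho=p_r=p_t=0$. ∎

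In particular, the equations of state of [2], with $\alpha,\beta,\zeta>0$, do not give a finite matched star for any metric. The density found there solves the $tt$ equation but not the full system. For $\zeta>0$ a nonexotic star must contain a region of tension, which the conditions (4) permit.

## V. Physical Consequences under $f(R,T)$ Gravity

### A. Compactness and red-shift

For $1/3<\gamma<\gamma_c$, take $V_*$ from Lemma 2 and define

$$Z_*=V_*+\sqrt{V_*^2-6\gamma+1}.\tag{19}$$

Since $V_*>3\gamma$, we have $Z_*>6\gamma-1>1$.

**Theorem 1.** *A nonexotic star of mass $M>0$ and radius $r_b$ exists if and only if one of the following holds:*

*(a) $-4\pi/3<\zeta<\zeta_c$ and $2M/r_b<1-Z_*^{-2}$;*

*(b) $\zeta\ge\zeta_c$ and $2M/r_b<1$.*

*The bound in (a) holds for every star with $p_r\le\rho$ and $p_t\le\rho$. In both cases the star can be chosen smooth up to its surface, with all inequalities in (4) strict.*

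By (16), the constant in (a) satisfies $Z_-\le Z_*\le Z_+$, where

$$Z_-=\frac{3\gamma^2+6\gamma-1+(3\gamma-1)\sqrt{\gamma^2+6\gamma-1}}{\sqrt{2\Delta}},\qquad Z_+=(\gamma_c\gamma-1)\sqrt{\frac{6\gamma-1}{\Delta}}.\tag{20}$$

For $4\pi\le\zeta<\zeta_c$ we have exactly $Z_*=Z_-$. In particular, the maximal red-shift diverges like $(\zeta_c-\zeta)^{-1/2}$.

We prove necessity here and sufficiency in the next subsection. The inequality $2M/r_b<1$ follows from $r'>0$.

**No stars for $\gamma\le1/3$.** Put $K=r^2N'$. By (3) and (5), $K'=4\pi\gamma r^2Ns$. If $\gamma\le0$, then $K\le0$. So $\eta_b\le0$ and $M\le0$.

If $0<\gamma\le1/3$, then $\eta\ge0$. Using $s\le3\rho+p_r$ in (2),

$$Q+\gamma P=2\pi(\gamma+1)\,[\,\gamma s-\rho+(2\gamma-1)p_r\,]\le2\pi(\gamma+1)(3\gamma-1)(\rho+p_r)\le0.$$

By (7),

$$\frac{d}{d\tau}\big(r^{2\gamma}y\big)=r^{2\gamma+2}\,[\,2\mu(Q+\gamma P)-\eta(D+P)\,]\le0,$$

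and each of the two terms is non-positive. The function $r^{2\gamma}y$ vanishes at the centre and at the surface. So it vanishes identically, and so do both terms. Hence $P=Q=0$ and $\eta D=0$. Then (5) gives $KK'=0$, so $K\equiv0$ and $M=0$.

**The bound for $1/3<\gamma<\gamma_c$.** Assume only that $u,v\ge0$. Extend $G$ by $G=3\gamma$ for $\eta\le0$ and $G=V_*$ for $\eta\ge\eta_*$. The function

$$W=V-G(\eta)$$

is locally Lipschitz in $\tau$ and tends to zero at the centre. Read $G'$ as zero outside $(0,\eta_*)$. By (8) and Lemma 2, for almost every $\tau$,

$$\dot W=\Phi-G'\Psi-\gamma(\gamma+1)\left[\Big(1-\frac{2G'}{3\gamma-1}\Big)v+\frac{3G'}{3\gamma-1}\,u\right]\le\Phi-G'\Psi.\tag{21}$$

We claim that $\Phi-G'\Psi<0$ wherever $W>0$. There are three cases.

*Case $0<\eta<\eta_*$.* The expression vanishes at the point of the stiff arc with the same $\eta$, and $W>0$ means that $\mu$ is larger than at that point. For all such $\mu$, (14) gives $\Phi_\mu<0$. Also

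$$\Psi_\mu=\frac{8\gamma(\mu+\eta)}{3\gamma-1}-\eta>0.$$

So the expression is negative.

*Case $\eta\le0$.* In the $(\mu,\eta)$ plane, the point lies in the wedge with apex $(1,0)$ spanned by the vectors $(1,0)$ and $(1,-3\gamma)$. At the apex $\Phi=0$, and its derivatives along these vectors are $-2\gamma$ and $-\gamma(3\gamma-1)$. By concavity, $\Phi<0$ on the rest of the wedge.

*Case $\eta\ge\eta_*$.* The point lies in the wedge with apex $(\mu_*,\eta_*)$ spanned by $(1,0)$ and $(-1,3\gamma)$. At the apex $\Phi=0$, and both directional derivatives are non-positive by (14), (15) and Lemma 2. By strict concavity, $\Phi<0$ on the rest of the closed wedge.

This proves the claim. If $W(\tau_1)>0$ for some $\tau_1$, then (21) forces $W\ge W(\tau_1)$ for all $\tau\le\tau_1$. That contradicts $W\to0$ at the centre. Hence $V\le G(\eta)\le V_*$ everywhere.

Suppose that $V_b=V_*$. Then $\eta_b\ge\eta_*$, so the surface point lies in the second wedge. It is not the apex, because $y=0$ at the surface. Thus $\dot V\le\Phi<0$ just inside the surface, which gives $V>V_*$ there. This is impossible, so $V_b<V_*$. By (18) and (19), $Z<Z_*$. ∎

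### B. Validity of energy conditions

We now construct a nonexotic star for every allowed compactness. For $\gamma\ge\gamma_c$, put $V_*=Z_*=\infty$. By Lemmas 1 and 2, for every $\gamma>1/3$ the function $V$ increases through all values in $(3\gamma,V_*)$ along the stiff core.

Fix $Z\in(1,Z_*)$ and take $(\mu_b,\eta_b,V_b)$ from (18). Then $\eta_b>0$ and $V_b<V_*$.

**The core.** There is a point $(\mu_1,\eta_1)$ of the stiff core with

$$\eta_1<\eta_b,\qquad V_1>V_b.\tag{22}$$

If $V_b\le3\gamma$, any point close to the centre will do.

If $V_b>3\gamma$, then $Z>6\gamma-1$. On the line $V=V_b$ we have

$$y=2V_b\mu-(6\gamma-1)\mu^2-1,$$

which is positive only for $1/Z<\mu<Z/(6\gamma-1)$. The core meets this line at a point with $y>0$. There $\mu>\mu_b$, and hence $\eta<\eta_b$. A slightly later point satisfies (22).

The conditions (22) are open. By continuous dependence on $\epsilon$, we may replace the stiff core by a core with $p_r=p_t=\alpha\rho$, where $\alpha<1$ is close to $1$. In this core all inequalities in (4) are strict.

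**The envelope.** By (22), the numbers

$$d=\mu_1-\mu_b,\qquad \kappa=\frac{\eta_b-\eta_1}{3\gamma d}$$

satisfy $d>0$ and $0<\kappa<1$. Continue the curve along the straight segment from $(\mu_1,\eta_1)$ to $(\mu_b,\eta_b)$, with

$$\dot\mu=-\Lambda d,\qquad \dot\eta=3\gamma\kappa\Lambda d,$$

where $\Lambda$ is a large constant. Recover the metric from $\dot r=\mu r$, $\dot N=\eta N$ and $d\ell=r\,d\tau$. Define the matter by (5) and (3), so that the field equations hold exactly.

On the segment, $\mu$ is positive and $y$ is bounded independently of $\Lambda$. By (7), $r^2D=2\Lambda d+O(1)$ and $\sigma=3\kappa\Lambda d+O(1)$. Equation (3) then gives, uniformly on the segment as $\Lambda\to\infty$,

$$\frac{1}{\Lambda d}\Big(\sigma,\ 4\pi r^2(\gamma+1)(\rho+p_r),\ (\gamma+1)u,\ (\gamma+1)v\Big)\longrightarrow\big(3\kappa,\ 2,\ 2+3(\gamma-1)\kappa,\ 3-3\kappa\big).$$

All four limits are positive. For the third, this is clear if $\gamma\ge1$, and for $\gamma<1$ it exceeds $3\gamma-1>0$. Fix a finite $\Lambda$ for which (4) is strict throughout the envelope.

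**Smoothing and matching.** At a given $(\mu,\eta)$, the quantities in (4), multiplied by $r^2$, are affine functions of $(\dot\mu,\dot\eta)$. Their strict positivity defines an open convex set of velocities. At the corner between the core and the envelope, this set contains both one-sided velocities. Mollifying the curve in a small neighbourhood of the corner therefore preserves strict positivity and leaves the endpoint unchanged.

The resulting interior is smooth and ends at the point (18). It matches the Schwarzschild exterior with $2M/r_b=1-Z^{-2}$. Multiplying $\ell$ and $r$ by a constant gives any prescribed $r_b$. This completes the proof of Theorem 1. ∎

### C. Mass-radius relation

The stars just constructed have dense anisotropic envelopes. Above the critical coupling such envelopes are not needed. For $\gamma>\gamma_c$, define

$$\alpha_c=\frac{(\sqrt2-1)\gamma+1}{(5-3\sqrt2)\gamma-1}.$$

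This decreases from the value $1$ at $\gamma=\gamma_c$ and always exceeds $1/2$.

**Theorem 2.** *Let $\zeta>\zeta_c$, $\alpha_c<\alpha\le1$ and $\rho_0>0$, and consider the equation of state*

$$p_r=p_t=p=\alpha(\rho-\rho_0).$$

*Each central density above*

$$\rho_b=\frac{(5\gamma-1)\alpha\rho_0}{\gamma-1+(5\gamma-1)\alpha}$$

*gives a star that is analytic in its interior. Its density and pressure decrease strictly outward, and (4) holds strictly. As the central density varies, $2M/r_b$ takes every value in $(0,1)$ and $M$ takes every value in $(0,\infty)$.*

*Proof.* For isotropic matter, (2) gives

$$D=2\pi[(\gamma+3)\rho-3(\gamma-1)p],\qquad P=2\pi[(\gamma-1)\rho+(5\gamma-1)p].$$

So $P$ increases with $\rho$ and vanishes at $\rho_b$. Moreover $D=\epsilon P+B$, with

$$\epsilon=\frac{\gamma+3-3(\gamma-1)\alpha}{\gamma-1+(5\gamma-1)\alpha},\qquad B=\frac{16\pi\gamma(\gamma+1)}{5\gamma-1}\,\rho_b>0.$$

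Here $\epsilon$ decreases with $\alpha$ and equals $\epsilon_c$ at $\alpha=\alpha_c$. Thus $-1/3<\epsilon<\epsilon_c$.

Wherever $P\ge0$,

$$-\frac15<-\frac{\gamma-1}{5\gamma-1}\le\frac p\rho<1,$$

so (4) is strict. Choose the unit of length so that $B=1$, and put $g=N'/N$. Then

$$P'=-[(1+\epsilon)P+1]\,g,\qquad g'=\tfrac12[(3+\epsilon)P+1]-g^2-\frac{2g\mu}{r}.\tag{23}$$

*Step 1: the radius is finite.* While $P\ge0$, (5) gives $g>0$ away from the centre and $0<\mu\le\sqrt{1+r^2P}$. So $P$ decreases, $r$ grows at most exponentially, and $g'$ is bounded above. The solution therefore continues as long as $P>0$.

Suppose that $P>0$ for all $\ell$. For $\ell\ge1$ the ratio $\mu/r$ is bounded by a constant $C$, so $g'\ge\frac12-g^2-2Cg$. Then $g$ stays above a positive constant, and $P'\le-g$ gives a contradiction.

Thus $P$ has a first zero, which defines $r_b$. The zero is simple, so $r_b$ and $M$ depend continuously on $P_c$. Also $M>0$, because $\eta_b>0$.

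*Step 2: small central pressure.* For small $P_c$ we have $\frac12\le D\le1$. The mass function $m=\frac12\int_0^rDr^2dr$ then satisfies $r^3/12\le m\le r^3/6$. By (5), $d\ln N/dr\ge m/r^2\ge r/12$. Therefore

$$r_b^2\le24\ln\frac{N_b}{N_c}=\frac{24}{1+\epsilon}\ln[1+(1+\epsilon)P_c].$$

Hence $r_b$, $M$ and $2M/r_b\le r_b^2/3$ all tend to zero as $P_c\to0$.

*Step 3: $r_b\to\infty$ as $P_c\to\infty$.* Suppose instead that $r_b^2\le b_0$ along a sequence $P_c\to\infty$. By (10), inside these stars

$$\dot\mu\ge F_1-\tfrac12b_0,\qquad \dot\eta\ge F_2.$$

On a ray $\eta=k\mu$, both $F_1$ and $F_2$ are affine functions of $\mu^2$. Put $k_0=-(1+\epsilon)/(2\epsilon)>0$. The coefficient of $\mu^2$ in $F_1$ is positive for $k>k_0$. The coefficient of $\mu^2$ in $F_2$ at $k=k_0$ is

$$-\frac{1+6\epsilon+\epsilon^2}{4\epsilon^2}>0.$$

Taking $k$ slightly above $k_0$ and going far along the ray, we find a point $(\mu_0,\eta_0)$ with $\mu_0>1$, $\eta_0>0$, $F_1>b_0/2$ and $F_2>0$. By (13), none of these stars can leave the quadrant $\{\mu>\mu_0,\ \eta>\eta_0\}$ once it has entered it. In this quadrant $y>0$.

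Now rescale lengths so that the central value of $P$ is $1$. This leaves $\mu$ and $\eta$ unchanged and replaces $B$ by $1/P_c$. The solutions converge on compact intervals to the solution with $B=0$. That solution has $y>0$ and enters the quadrant, by Lemma 1. For large $P_c$ the star therefore enters the quadrant before reaching its surface. It can then never reach $y=0$, which contradicts Step 1.

*Step 4: large stars are nearly black holes.* Return to the units with $B=1$. We show that $r_b\ge5$ implies $g\ge1/8$ at the surface. Suppose not, and follow the solution inward. As long as $g<1/8$, $P<1$ and $r>1$, we have $\mu/r<\sqrt2$, and (23) gives

$$g'>\frac12-\frac1{64}-\frac{\sqrt2}{4}>\frac18,\qquad |P'|<\frac14.$$

Over a proper distance of at most $1$, then, $g$ decreases inward, $P\le1/4$ and $r\ge5e^{-\sqrt2}>1$. So the three conditions persist over the whole distance. At its end $g<0$, a contradiction.

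Consequently $\eta_b\ge r_b/8\to\infty$ as $P_c\to\infty$. By (18), $2M/r_b\to1$, and so $M\to\infty$. Step 2 and the intermediate value theorem complete the proof. ∎

### D. Stability and adiabatic index

For $\alpha<1$, the stars of Theorem 2 have equal radial and tangential sound speeds, with $v_s^2=dp/d\rho=\alpha\in(0,1)$. The difference of the two speeds, which enters the cracking test based on [15], is zero. Wherever $p>0$, the adiabatic index is

$$\Gamma=\frac{\rho+p}{p}\,\alpha>1+\alpha>\frac43.$$

These are the stability tests used in [2]. The last one has no meaning in the outer layer where $p<0$, and the Proposition shows that an isotropic nonexotic star cannot avoid such a layer.

We do not claim dynamical stability for any star constructed here. Indeed, the effective fluid of Theorem 2 has $dP/dD=1/\epsilon<0$. Short-wavelength perturbations that follow the same equation of state should therefore be expected to grow. The usual tests on $dp/d\rho$ do not detect this.

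## VI. Physical Validity of the Model

The table evaluates (20) for general relativity, for the three couplings used in [2], and for larger couplings. The bracketing values are rounded outward.

| $\zeta$ | Supremum of $2M/r_b$ over nonexotic stars |
|---|---|
| $0$ | between $0.951$ and $0.966$ |
| $3.65$ | between $0.985$ and $0.990$ |
| $4$ | between $0.986$ and $0.991$ |
| $6$ | between $0.991$ and $0.995$ |
| $4\pi$ | exactly $1-(11+2\sqrt{26})^{-2}\approx0.9978$ |
| $\ge4\pi(1+\sqrt2)\approx30.3$ | exactly $1$ |

At $\zeta=0$, the quantity $4V^2$ is the function $w_5$ of [7], and $1-Z_*^{-2}$ is the constant computed there to be about $0.963$. Theorem 1 shows that this bound on $2M/r_b$ needs no sign condition on the pressures.

For the couplings of [2], every mass and radius with $0<2M/r_b\le0.985$ belongs to an exactly matched nonexotic star. This includes all five candidates considered there. It also shows that fitting a mass and a radius with an unrestricted nonexotic interior cannot distinguish between these couplings.

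## VII. Results and Discussion

We have found the complete mass-radius domain of singularity-free nonexotic static spherical stars in $R+2\zeta T$ gravity with $L_m=-\rho$. There are three regimes:

1. For $\zeta\le-4\pi/3$, no such star has positive mass.
2. For $-4\pi/3<\zeta<4\pi(1+\sqrt2)$, the domain is exactly $0<2M/r_b<1-Z_*^{-2}$. The constant $Z_*$ is elementary for $\zeta\ge4\pi$. For smaller $\zeta$ it is fixed by one orbit of a planar polynomial system and enclosed by (20).
3. For $\zeta\ge4\pi(1+\sqrt2)$, nonexotic stars come arbitrarily close to their Schwarzschild radius.

The transition has a simple origin. For $\zeta>4\pi$, stiff nonexotic matter has negative effective density, which is the ingredient of Bondi's unbounded red-shifts [5, 8]. This alone does not remove the bound, because the core still settles onto the isothermal sphere (12). The bound disappears exactly when that sphere ceases to exist. The threshold is the same for the widest class, arbitrary anisotropic nonexotic matter, and for the narrow class of isotropic linear equations of state in Theorem 2.

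Our results concern the field equations (1), and other matter Lagrangians need a separate analysis. It remains open which part of the domain is occupied by dynamically stable stars, and whether a critical coupling also exists in the nonlinear models $R+\zeta RT$ and $R+\zeta R^2+\lambda T$ suggested in [2].
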